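\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm,enumitem,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand*{\F}{\mathbb{F}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\valpha}{{\bm{\alpha}}}
\newcommand*{\vgamma}{{\bm{\gamma}}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\sd}{\mathbin{\triangle}}

\title{A short proof of the sharp bounds on $k$-wise oddtowns and eventowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $\valpha \in \F_2^k$, let $f_\valpha(n)$ be the largest number of subsets of $[n]$ such that, for each $i \le k$, any $i$ of them share $\alpha_i$ points modulo $2$. Dong, Ouyang, and Wei determined $f_\valpha(n)$ asymptotically in terms of the level $t$ and the grade $g$ of $\valpha$. We give a short, self-contained proof of their theorem, using one construction and one linear independence argument for all non-constant $\valpha$. The proof also sharpens their estimate $f_\valpha(n) \sim (t!\,n/g)^{1/t}$: the two sides differ by at most $3t+2$ for every $n$.
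\end{abstract}

\section{Introduction} \label{sec:intro}

Parity restrictions on intersections are a classical source of linear algebra arguments in extremal set theory. Consider a family of subsets of $[n] = \{1, \dots, n\}$ whose pairwise intersections all have even size. Berlekamp~\cite{Berlekamp} and Graver~\cite{Graver} showed that it has at most $n$ members if all members have odd size (an \emph{oddtown}), and at most $2^{\lfloor n/2 \rfloor}$ members if all have even size (an \emph{eventown}). See~\cite{BF} for background, and~\cite{OV,SV} for extensions to intersections of more than two sets.

\paragraph{The $\valpha$-town problem.}
Let $\valpha = (\alpha_1, \dots, \alpha_k) \in \F_2^k$. A family is an \emph{$\valpha$-town} if, whenever $1 \le j \le k$, the intersection of any $j$ distinct members has size $\alpha_j$ modulo $2$. We write $f_\valpha(n)$ for the largest size of an $\valpha$-town of subsets of $[n]$.

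This function was introduced by Johnston and O'Neill~\cite{JO}, who determined it exactly for $k = 3$ and asymptotically for $k = 4$. Wei, Zhang, and Ge~\cite{WZG} found its asymptotics for infinitely many further patterns, and asked for a complete answer. That answer was given by Dong, Ouyang, and Wei~\cite{DOW}, and we now recall their terminology.

The \emph{canonical vectors} $\vgamma^1, \dots, \vgamma^k \in \F_2^k$ have coordinates
\[
\gamma^{2i}_j = \binom{i-1}{j-1} \bmod 2, \qquad \gamma^{2i+1}_j = \binom{i+j-1}{j-1} \bmod 2 \qquad (1 \le j \le k).
\]

\begin{lemma}[\cite{DOW}] \label{lem:basis}
The canonical vectors are a basis of $\F_2^k$.
\end{lemma}

We reprove this in Section~\ref{sec:pre}. Thus each $\valpha$ has a unique expansion
\begin{equation} \label{eq:expansion}
\valpha = c_1 \vgamma^1 + \dots + c_k \vgamma^k,
\end{equation}
and we put $c_i = 0$ for $i \notin [k]$. The \emph{level} of $\valpha$ is the least $t \ge 0$ such that $c_i = 0$ for all $i > 2t+1$. As $\vgamma^1 = (1, \dots, 1)$, the vectors of level $0$ are the two constant ones. If $t \ge 1$, the \emph{grade} $g \in \{1, 2\}$ of $\valpha$ is the number of nonzero coefficients among $c_{2t}$ and $c_{2t+1}$.

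\begin{theorem} \label{thm:main}
Let $k \ge 2$, $n \ge 1$, and $\valpha \in \F_2^k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\valpha = (\varepsilon, \dots, \varepsilon)$ with $\varepsilon \in \{0, 1\}$, then $f_\valpha(n) = 2^{\lfloor (n-\varepsilon)/2 \rfloor}$.
\item If $\valpha$ has level $t \ge 1$ and grade $g$, then
\[
\bigl| f_\valpha(n) - (t!\,n/g)^{1/t} \bigr| \le 3t+2.
\]
\end{enumerate}
\end{theorem}

The main theorem of~\cite[Theorem 3]{DOW} is this statement with error $o(n^{1/t})$ in (ii). Its wording also allows $k = 1$, but that trivial case has to be set aside, since $f_{(0)}(n) = f_{(1)}(n) = 2^{n-1}$.

To our knowledge, the proof in~\cite{DOW} is the only earlier one. It builds a town for each canonical vector under a divisibility condition, and joins these towns by the Partition--Sum Lemma of~\cite{JO}. For the upper bound, it uses the lower bound and a replacement lemma to reduce grade $1$ to a pattern treated in~\cite{WZG}. It then reduces grade $2$ to grade $1$ by a second replacement and identities for a shift operator.

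Our proof needs none of these steps, because the level and the grade can be read from the Venn diagram of a town. A \emph{cell of type $(a,b)$} is a set of the form
\[
(F_1 \cap \dots \cap F_a) \setminus (E_1 \cup \dots \cup E_b),
\]
where $F_1, \dots, F_a, E_1, \dots, E_b$ are $a+b$ distinct members. At level $t$, the sizes of cells involving at most $k$ members turn out to have the following parities.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(c_{2t}, c_{2t+1})$ & grade & $(t,t)$ & $(t,b)$, $b>t$ & $(a,t)$, $a>t$ & $(a,b)$, $a,b>t$ \\
\hline
$(1,0)$ & 1 & odd & odd & even & even \\
$(0,1)$ & 1 & odd & even & odd & even \\
$(1,1)$ & 2 & even & odd & odd & even \\
\hline
\end{tabular}
\end{center}

For the lower bound, we draw a Venn diagram and put one point in each region that ought to be odd. For the upper bound, we pair the $t$-wise intersections with intersections of $t$ symmetric differences. The resulting matrix of parities has odd cells on its diagonal, and it vanishes elsewhere by symmetry.

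Several ingredients have earlier sources. The ground set of our construction is a union of layers of the Boolean cube. Single layers were used in~\cite[Construction 3]{JO} and~\cite[Construction II.1]{WZG}, and they were combined in~\cite{DOW}. The $t$-wise intersections appear in~\cite[Lemma IV.1]{WZG}, for patterns where they form an oddtown. Gaining a factor of $2$ by splitting the ground set along one member is an idea of~\cite{JO}, also used in~\cite{DOW}. From design theory we borrow the Pascal-type array of intersection numbers (see~\cite{RW}) and the products of differences that generate null designs~\cite{GJ,GLL}. Our contribution is the formula~\eqref{eq:p} for this array, and the observation that such products give a dual system for the $t$-wise intersections of an arbitrary town of positive level.

\paragraph{Paper organization.}
Section~\ref{sec:pre} computes the parities of cells, and proves Lemma~\ref{lem:basis} and Theorem~\ref{thm:main}(i). Sections~\ref{sec:lower} and~\ref{sec:upper}, which are independent of each other, prove the two halves of Theorem~\ref{thm:main}(ii). Section~\ref{sec:remarks} contains an example and a problem.

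\section{Preliminaries} \label{sec:pre}

For integers $x$ and $r$, let $\binom{x}{r} = x(x-1)\cdots(x-r+1)/r!$ if $r \ge 0$, and $\binom{x}{r} = 0$ if $r < 0$. Take any $c_1, \dots, c_k \in \F_2$, let all other $c_i$ be $0$, and let $\valpha$ be given by~\eqref{eq:expansion}. For integers $a, b \ge 0$, define
\begin{equation} \label{eq:p}
p(a,b) = \sum_{i \ge 0} \left( c_{2i} \binom{-a-b}{i-a} + c_{2i+1} \binom{-a-b}{i-b} \right) \in \F_2.
\end{equation}

\begin{lemma} \label{lem:p}
The array $p$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p(a,b) = p(a+1,b) + p(a,b+1)$.
\item $p(j,0) = \alpha_j$ for $1 \le j \le k$.
\item If $c_i = 0$ for all $i > 2t+1$, then $p(a,b) = c_{2t} \one_{a=t} + c_{2t+1} \one_{b=t}$ for all $a, b \ge t$.
\item If $a \ge 1$ and $a+b \le k$, then every cell of type $(a,b)$ in an $\valpha$-town has size $p(a,b)$ modulo $2$.
\end{enumerate}
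\end{lemma}

\begin{proof}
Part (a) is Pascal's rule, applied to each term of~\eqref{eq:p}.

For (b), recall that $\binom{-j}{r} = (-1)^r \binom{j+r-1}{j-1}$ for $r \ge 0$. Modulo $2$, this gives $\binom{-j}{i} \equiv \gamma^{2i+1}_j$ and $\binom{-j}{i-j} \equiv \gamma^{2i}_j$; in the latter, both sides vanish when $1 \le i < j$.

In (c), only the terms with $i \le t$ contribute. Their lower indices $i-a$ and $i-b$ are negative, except that $i-a = 0$ when $i = a = t$, and $i-b = 0$ when $i = b = t$.

Part (d) follows from (a) and (b) by induction on $b$, since a further member splits a cell of type $(a,b)$ into cells of types $(a+1,b)$ and $(a,b+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
Suppose that~\eqref{eq:expansion} gives $\valpha = \bm{0}$ although some coefficient is nonzero. Let $r$ be the largest index with $c_r = 1$, and put $t = \lfloor r/2 \rfloor$. By (a) and (b), we have $p(a,b) = 0$ whenever $a \ge 1$ and $a+b \le k$. But (c) gives $p(r-t,t) = 1$, a contradiction.
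\end{proof}

The constant patterns are covered by the classical eventown argument (see~\cite{BF}, and~\cite{JO} for $\varepsilon = 1$), which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For the lower bound, fix $\lfloor (n-\varepsilon)/2 \rfloor$ disjoint pairs in $[n-\varepsilon]$ and take all their unions, adding the point $n$ to each union if $\varepsilon = 1$.

For the upper bound, view an $\valpha$-town $\cF$ as a subset of $\F_2^n$. As $k \ge 2$, we have $u \cdot v = \varepsilon$ for all $u, v \in \cF$. Fix $u \in \cF$, and let $V$ be the span of $u + \cF$. Then $\cF \subseteq V^\perp$, and hence $V \subseteq V^\perp$. If $\varepsilon = 1$, the last inclusion is strict, because $u \in V^\perp$ and $u \cdot u = 1$. So $\dim V + \varepsilon \le n - \dim V$, and $|\cF| \le |V| \le 2^{\lfloor (n-\varepsilon)/2 \rfloor}$.
\end{proof}

In the next two sections, $\valpha$ has level $t \ge 1$ and grade $g$, and we write
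\[
x = (t!\,n/g)^{1/t}.
\]

\section{The lower bounds in Theorem~\ref{thm:main}} \label{sec:lower}

\begin{proposition} \label{prop:lower}
We have $f_\valpha(n) \ge x - 3t - 2$.
\end{proposition}

\begin{proof}
We may assume $x \ge 3t+2$, so that $m = \lfloor x \rfloor - t - 1$ is at least $2t+1$. Define a ground set $X$ and subsets $F_1, \dots, F_m$ of it by
\[
X = \bigl\{ S \subseteq [m] : p(|S|, m-|S|) = 1 \bigr\}, \qquad F_i = \{ S \in X : i \in S \}.
\]
Let $J \subseteq [m]$ have size $j$, where $1 \le j \le k$. Counting the supersets of $J$ by size, we obtain, modulo $2$,
\[
\Bigl| \bigcap_{i \in J} F_i \Bigr| \equiv \sum_{r=0}^{m-j} \binom{m-j}{r} \, p(j+r, m-j-r) = p(j,0) = \alpha_j.
\]
Here the middle equality is Lemma~\ref{lem:p}(a) iterated $m-j$ times.

By Lemma~\ref{lem:p}(c), no set in $X$ has size strictly between $t$ and $m-t$. Moreover, $X$ contains exactly $g$ of the two layers $\binom{[m]}{t}$ and $\binom{[m]}{m-t}$, and is disjoint from the other if $g = 1$. For any $i \ne i'$, each of these layers has a set containing $i$ but not $i'$. So the $F_i$ are distinct, and they form an $\valpha$-town of size $m$. Finally,
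\[
|X| \le g \binom{m}{t} + 2 \sum_{s<t} \binom{m}{s} \le g \sum_{s=0}^{t} \binom{m}{s} \binom{t+1}{t-s} = g \binom{m+t+1}{t} \le \frac{g x^t}{t!} = n.
\]
Hence $f_\valpha(n) \ge m > x - t - 2$.
\end{proof}

\section{The upper bounds in Theorem~\ref{thm:main}} \label{sec:upper}

\begin{proposition} \label{prop:upper}
We have $f_\valpha(n) \le x + 2t$.
\end{proposition}

\begin{proof}
Let $\cF$ be an $\valpha$-town on $[n]$. We may assume $|\cF| > 2t$, and list its members as $E_0, E_1, \dots, E_t, F_1, \dots, F_m$ with $m \ge t$. If $g = 1$, let $W = [n]$. If $g = 2$, let $W$ be the smaller of $E_0$ and $[n] \setminus E_0$, breaking a tie arbitrarily. Then $|W| \le n/g$. Also $k \ge 2t+g-1$, since $g$ of the coefficients $c_{2t}, c_{2t+1}$ are nonzero.

For each $t$-set $T = \{i_1 < \dots < i_t\} \subseteq [m]$, put
\[
A_T = W \cap F_{i_1} \cap \dots \cap F_{i_t}, \qquad B_T = (F_{i_1} \sd E_1) \cap \dots \cap (F_{i_t} \sd E_t).
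\]
We claim that $|A_S \cap B_T|$ is odd if and only if $S = T$.

\smallskip
\noindent\textbf{Case 1. $S = T$.}
The set
\[
A_T \cap B_T = (W \cap F_{i_1} \cap \dots \cap F_{i_t}) \setminus (E_1 \cup \dots \cup E_t)
\]
is a cell of type $(t,t)$ if $g = 1$, and of type $(t+1,t)$ or $(t,t+1)$ if $g = 2$. Its size is odd by Lemma~\ref{lem:p}(c) and (d).

\smallskip
\noindent\textbf{Case 2. $S \ne T$.}
Choose $r$ with $i_r \notin S$. Working with indicator functions $[n] \to \F_2$, we have
\[
\one_{A_S \cap B_T} = (\one_{F_{i_r}} + \one_{E_r}) \cdot Q, \qquad \text{where} \quad Q = \one_W \prod_{i \in S} \one_{F_i} \prod_{s \ne r} (\one_{F_{i_s}} + \one_{E_s}).
\]
The factor $\one_W$ equals $1$ if $g = 1$, and $\one_{E_0}$ or $1 + \one_{E_0}$ if $g = 2$. So $Q$ expands into a sum of indicators of intersections of members of $\cF$. Each such intersection $Y$ involves $d \le (g-1) + t + (t-1) \le k-1$ distinct members, none of which is $F_{i_r}$ or $E_r$. Its contribution to $|A_S \cap B_T|$ modulo $2$ is therefore
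\[
|Y \cap F_{i_r}| + |Y \cap E_r| \equiv \alpha_{d+1} + \alpha_{d+1} = 0.
\]
This proves the claim.

\smallskip
Taking the inner product of a relation $\sum_S \lambda_S \one_{A_S} = 0$ with $\one_{B_T}$ now gives $\lambda_T = 0$. Thus the $\binom{m}{t}$ vectors $\one_{A_T}$ are linearly independent over $\F_2$. They are supported on $W$, so
\[
\frac{(m-t+1)^t}{t!} \le \binom{m}{t} \le |W| \le \frac{n}{g}.
\]
Hence $m - t + 1 \le x$, and $|\cF| = m+t+1 \le x+2t$.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} together give Theorem~\ref{thm:main}(ii).

\section{Concluding remarks} \label{sec:remarks}

Lemma~\ref{lem:p} allows the level and the grade of a non-constant $\valpha$ to be found without computing~\eqref{eq:expansion}. By (a) and (b),
\[
p(a,b) = \sum_{s=0}^{b} \binom{b}{s} \alpha_{a+s} \qquad (a \ge 1, \ a+b \le k).
\]
By (c), the level is $t = \lfloor r/2 \rfloor$ for the largest $r \in [k]$ with $p(\lceil r/2 \rceil, \lfloor r/2 \rfloor) = 1$, and the grade is $1$ exactly when $p(t,t) = 1$. For example, $\valpha = (0,0,0,0,1)$ has $p(3,2) = \alpha_3 + \alpha_5 = 1$ and $p(2,2) = \alpha_2 + \alpha_4 = 0$. So $t = g = 2$, and $f_\valpha(n) = \sqrt{n} + O(1)$.

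Theorem~\ref{thm:main} leaves only a bounded number of candidates for each value $f_\valpha(n)$. The exact results of~\cite{JO} show that, already at level $1$, the correct one can depend on $n$ modulo $4$.

\begin{problem}
For $\valpha$ of level at least $2$, find the exact value of $f_\valpha(n)$ for all large $n$.
\end{problem}

\end{document}
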